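\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem*{maintheorem}{Main Theorem}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Ptail}{\P_{\rm tail}}
\newcommand{\Gtail}{G_{\rm tail}}
\newcommand{\Vbar}{\overline V}
\newcommand{\of}{\subseteq}
\newcommand{\image}{\mathbin{\hbox{\tt\char'42}}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coll}{coll}
\DeclareMathOperator{\NR}{NR}

\title{A simpler proof of the Apter--Hamkins theorem on
indestructibility and level-by-level agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much Laver indestructibility can coexist with level-by-level
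agreement between strong compactness and supercompactness? Apter and
Hamkins showed that the two conflict when some larger cardinal
$\lambda$ is $2^\lambda$-supercompact, and that they can be reconciled
once either is suitably weakened. We give a simpler proof of all three
parts of their theorem. In each part the iteration destroys unwanted
compactness as it goes, so that embeddings need to be lifted at only
one cardinal.
\end{abstract}

A supercompact cardinal $\kappa$ can be prepared by forcing in two
well-known ways. After the preparation of Laver \cite{Lav78}, no
${<}\kappa$-directed closed forcing can destroy its supercompactness.
After that of Apter and Shelah \cite{AS97}, strong compactness and
supercompactness coincide at each regular degree, apart from some
unavoidable exceptions. Apter and Hamkins \cite{AH02} asked whether one
model can have both features, and they bounded the answer on two sides.
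Our purpose is to simplify the proof of their result.

\begin{maintheorem}[Apter and Hamkins]\
\begin{enumerate}
\item Assume level-by-level agreement. If $\kappa$ is indestructibly
supercompact, indestructibly strong, or just indestructibly
$\Sigma_2$-reflecting, then there is no $2^\lambda$-supercompact
$\lambda>\kappa$. In particular, at most one cardinal is indestructibly
supercompact.
\item Relative to a supercompact cardinal, level-by-level agreement is
consistent with a supercompact $\kappa$ that is indestructible by all
${<}\kappa$-directed closed forcing stratified above $\kappa$, by
$\add(\kappa,\kappa^{++})$, and by $\add(\theta,\theta^+)$ for regular
$\theta\geq\kappa$. Its supercompactness is resurrectible.
\item Relative to a supercompact cardinal, full indestructibility is
consistent with level-by-level agreement almost everywhere.
\end{enumerate}
\end{maintheorem}

Each part has its own section. For the first, \cite{AH02} lifts a
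composition of two ultrapowers by Magidor's method, using term forcing
and a measure of minimal Mitchell rank, and also appeals to the Gap
Forcing Theorem \cite{Ham01}. We replace these with one ordinary
lifting and the extension of one filter to an ultrafilter.

For the second part we keep the two outside inputs of \cite{AH02}, the
Apter--Shelah model and gap forcing, along with its idea of a lottery
restricted to posets that respect agreement. But our lottery
\emph{imposes} agreement at each stage. The preservation lemmas and
inductions for cardinals below $\kappa$ then disappear, as does the
need to stratify the factors of a stratified poset. What is left is one
least-counterexample argument at $\kappa$.

The third part becomes a small variation on Laver's own proof. It needs
neither the Apter--Shelah model nor gap forcing, neither the GCH nor an
analysis of Mitchell ranks, and it drops the restriction that
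\cite{AH02} places on other large cardinals. No result of \cite{AH02}
is used in any of the proofs.

We now fix terminology. \emph{Agreement holds at} an uncountable
regular $\gamma$ if, for each regular $\eta\geq\gamma$ such that
$\gamma$ is $\eta$-strongly compact, $\gamma$ is either
$\eta$-supercompact or a measurable limit of $\eta$-strongly compact
cardinals. \emph{Level-by-level agreement} is agreement at every such
$\gamma$. It holds \emph{almost everywhere} below a supercompact
$\kappa$ if the set $A$ of $\gamma<\kappa$ at which it holds is
\emph{large}, meaning that for each $\theta\geq\kappa$ some
$\theta$-supercompactness embedding $j$ has $\kappa\in j(A)$. Call a
regular $\eta>\gamma$ a \emph{cutoff} for $\gamma$ if $\gamma$ is not
$\eta$-strongly compact, but is $\zeta$-supercompact for all regular
$\zeta$ with $\gamma<\zeta<\eta$. A cutoff guarantees agreement at
$\gamma$, since at the degree $\gamma$ itself both notions are just
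measurability.

A property of $\kappa$ is \emph{indestructible} if it holds in all
${<}\kappa$-directed closed extensions. The supercompactness of
$\kappa$ is \emph{resurrectible} if each such extension has a further
${<}\kappa$-distributive extension in which $\kappa$ is supercompact. A
poset $\Q$ is \emph{stratified} if, whenever $\eta$ is regular in the
extension, $\Q$ is equivalent in the ground model to an iteration
$\Q_0*\Q_1$, where $\Q_0$ has ground model size at most $\eta$ and
forces $\Q_1$ to be ${\leq}\eta$-distributive. It is \emph{stratified
above} $\kappa$ if this is required only for $\eta>\kappa$. The
\emph{lottery sum} \cite{Ham00} of a nonempty set of posets is their
disjoint union with a new top element; forcing with it amounts to
forcing with one summand.

A poset is \emph{$\mu$-strategically closed} if, in the game of
building a descending $\mu$-sequence, the player moving at even and
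limit stages has a strategy that always provides a legal move. Such a
poset is ${<}\mu$-distributive. All iterations have Easton support, and
we use the standard facts about them in \cite{Cum10}, especially the
following two. First, suppose that $\mu$ is inaccessible, the forcing
before stage $\mu$ has size less than $\mu$ (perhaps below a
condition), and the later iterands are $\mu$-strategically closed. Then
the rest of the iteration is $\mu$-strategically closed, and so leaves
$V_\mu$ unchanged. Second, if $M$ is closed under $\theta$-sequences
and $G$ is $V$-generic for a $\theta^+$-c.c.\ poset belonging to $M$,
then $M[G]$ is closed under $\theta$-sequences in $V[G]$.

For regular $\delta<\mu$, let $\NR(\mu,\delta)$ be the usual forcing to
add, by initial segments, a non-reflecting stationary subset of $\mu$
consisting of ordinals of cofinality $\delta$. It has size at most
$2^{<\mu}$ and is ${<}\delta$-directed closed and $\mu$-strategically
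closed. By a theorem of Solovay (see \cite{SRK78}), when such a set
exists, no $\gamma$ with $\delta<\gamma\leq\mu$ is $\mu$-strongly
compact.

Finally, we record Silver's standard lifting argument in a form that
serves all three sections.

\begin{lemma}\label{Lift}
Let $j:V\to M$ be the ultrapower by a normal fine measure on
$P_\kappa\theta$, where $\theta^{<\kappa}=\theta$ and
$2^\theta=\theta^+$. Let $G$ be $V$-generic for an iteration
$\P\of V_\kappa$ of length $\kappa$. Suppose that in $M[G]$ the rest of
$j(\P)$ factors below some condition as $\Q*\Ptail$, where $\Ptail$ is
forced to be $\theta^+$-strategically closed. Suppose also that $\Q$ is
$\theta^+$-c.c.\ in $V[G]$, and let $g\of\Q$ be $V[G]$-generic. Then
the following hold in $V[G][g]$.
\begin{enumerate}
\item[(a)] The embedding lifts to
$j:V[G]\to M[j(G)]=M[G][g][\Gtail]$, and the target is closed under
$\theta$-sequences.
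\item[(b)] If\/ $\R$ is $\kappa$-strategically closed with at most
$\theta^+$ maximal antichains in $V[G]$, then every condition of
$j(\R)$ lies in an $M[j(G)]$-generic filter.
\item[(c)] If\/ $\R$ is ${<}\kappa$-directed closed of size at most
$\theta$ in $V[G]$, and $h\in V[G][g]$ is $V[G]$-generic for $\R$, then
$j$ lifts further to $V[G][h]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The model $M[G][g]$ is closed under $\theta$-sequences by the chain
condition. It has at most $j(2^\kappa)\leq j(\theta^+)$ maximal
antichains of $\Ptail$, and
$|j(\theta^+)|\leq(\theta^+)^\theta=\theta^+$. Let one player meet
these antichains in turn while the other follows the closure strategy.
Every proper initial segment of the play lies in $M[G][g]$, so the play
lasts $\theta^+$ moves and generates a generic filter $\Gtail$.
Conditions in $G$ have bounded support, so $j\image G\of G*g*\Gtail$
and $j$ lifts. The target contains $M[G][g]$, and hence all
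$\theta$-sequences of ordinals. This proves (a). Since
$j(\kappa)>\theta^+$, the same construction proves (b). For (c), the
set $j\image h\in M[j(G)]$ is directed and has size less than
$j(\kappa)$. Apply (b) to a lower bound for it.
\end{proof}

\section{The incompatibility, by extending a filter}

Recall that $\kappa$ is \emph{$\Sigma_2$-reflecting} if
$V_\kappa\prec_{\Sigma_2}V$. Strong cardinals and supercompact
cardinals have this property, so part 1 of the Main Theorem follows
from the next result.

\begin{theorem}\label{No}
Suppose that agreement holds below $\kappa$, and that $\kappa$ is
$\Sigma_2$-reflecting in every ${<}\kappa^+$-directed closed extension.
Then there is no $2^\lambda$-supercompact $\lambda>\kappa$.
\end{theorem}

Say that an uncountable regular $\gamma$ has the \emph{extension
property} if every $\gamma$-complete filter on $\gamma$ extends to a
$\gamma$-complete ultrafilter. This notion, considered by Mitchell, is
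called $\gamma$-compactness by Gitik \cite{Git20} and Hayut
\cite{Hay18}. It implies measurability and depends only on
$V_{\gamma+2}$. It follows from $2^\gamma$-strong compactness: given a
witnessing embedding $j$ and a $\gamma$-complete filter $F$, there is a
point $s\in\bigcap j\image F$, and $\{X\mid s\in j(X)\}$ extends $F$.

We apply the property to the filter of dense open subsets of a poset, a
device familiar from the study of Prikry forcing \cite{Git10,BGH21}. By
a \emph{fine $V$-measure} on $P_\lambda\eta$ we mean a fine ultrafilter
on the ground model subsets of $P_\lambda\eta$ that is closed under
intersections of ground model sequences of length less than $\lambda$.

\begin{sublemma}\label{Descent}
Suppose that $\lambda$ has the extension property, and that some
${<}\lambda$-distributive poset $\R$ of size at most $\lambda$ forces
that there is a fine $V$-measure on $P_\lambda\eta$. Then $\lambda$ is
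$\eta$-strongly compact in $V$.
\end{sublemma}

\begin{proof}
Let $\dot U$ name the measure. The dense open subsets of $\R$ generate
a $\lambda$-complete filter, which we extend to a $\lambda$-complete
ultrafilter $F$ on the set $\R$. For $X\of P_\lambda\eta$ let
$[X]=\{r\in\R\mid r\Vdash\check X\in\dot U\}$, and put
$$U=\{X\of P_\lambda\eta\mid [X]\in F\}.$$
This is a fine $\lambda$-complete filter, because $\dot U$ is forced to
be fine and proper and $[\bigcap_iX_i]=\bigcap_i[X_i]$ for fewer than
$\lambda$ sets. It is an ultrafilter because
$[X]\cup[P_\lambda\eta\setminus X]$ is dense open.
\end{proof}

The next forcing is a variant of Magidor's iteration of non-reflecting
stationary sets, which by their own account Apter and Hamkins used in
their first proof. As in their ``trial by fire'' \cite{AH99}, each
cardinal is tested in the current extension. The point here is to make
the extension property the test.

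\begin{sublemma}\label{Violation}
If $\lambda$ is $2^\lambda$-supercompact and $\delta<\lambda$ is
regular, then there is a ${<}\delta$-directed closed extension in which
$\lambda$ is $\lambda^+$-strongly compact, but is neither
$\lambda^+$-supercompact nor a limit of $\lambda^+$-strongly compact
cardinals.
\end{sublemma}

\begin{proof}
Let $\theta=2^\lambda$. Forcing with $\add(\theta^+,1)$ adds no
$\theta$-sequences, so we may assume that $2^\theta=\theta^+$. Define
an iteration $\P$ of length $\lambda$ as follows. At each inaccessible
$\gamma\in(\delta,\lambda)$, force with $\add(\gamma^+,1)$. If $\gamma$
then has the extension property, force also with $\NR(\gamma,\delta)$.
Let $G*H$ be generic for $\P*\add(\lambda^+,1)$, and let $W=V[G][H]$.
The forcing is ${<}\delta$-directed closed, and in $W$ the cardinal
$\lambda$ is inaccessible and $2^\lambda=\lambda^+$.

No $\gamma\in(\delta,\lambda)$ has the extension property in $W$.
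Indeed, an inaccessible $\gamma$ either lacked it when tested or was
then made non-measurable, and the later forcing does not change
$V_{\gamma+2}$.

Now let $j:V\to M$ be a $\theta$-supercompactness ultrapower with
critical point $\lambda$. Stage $\lambda$ of $j(\P)$ is
$\add(\lambda^+,1)*\R$, where $\R$ is $\NR(\lambda,\delta)$ if
$\lambda$ has the extension property in $M[G][H]$ and is trivial
otherwise. This stage has size at most $\theta$, and the next
inaccessible of $M$ is above $\theta^+$. By Lemma \ref{Lift}(a,c), in
every extension of $W$ by $\R$ the embedding $j$ lifts to $W$. The seed
$j\image\lambda^+$ then gives a normal fine $W$-measure on
$P_\lambda\lambda^+$.

The model $M[G][H]$ is closed under $\theta$-sequences in $W$, so the
two have the same $V_{\lambda+2}$. If $\lambda$ lacked the extension
property in $W$, then $\R$ would be trivial and the measure would lie
in $W$. But then $\lambda$ would be $2^\lambda$-supercompact in $W$,
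and would have the extension property after all. So $\lambda$ has the
property in $W$, and by Lemma \ref{Descent} it is $\lambda^+$-strongly
compact there.

If $\lambda$ were $\lambda^+$-supercompact in $W$, the ultrapower would
contain $W_{\lambda+2}$, and the extension property would reflect to
some $\gamma\in(\delta,\lambda)$. A $\lambda^+$-strongly compact
$\gamma\in(\delta,\lambda)$ would likewise have the extension property.
We have seen that both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{No}]
Given such a $\lambda$, apply Lemma \ref{Violation} with
$\delta=\kappa^+$. The existence of a counterexample to agreement is a
$\Sigma_2$ assertion, since it can be verified in a rank initial
segment of the universe. So in the extension there is a counterexample
in $V_\kappa$. The forcing did not change $V_\kappa$, and this
contradicts agreement below $\kappa$.
\end{proof}

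\section{Full agreement with stratified indestructibility}

We turn to part 2 of the Main Theorem.

\begin{theorem}\label{Near}
Assume the GCH and level-by-level agreement. Suppose that $\kappa$ is
the least supercompact cardinal and that there is no
$2^\lambda$-supercompact $\lambda>\kappa$. Then there is a forcing
extension with level-by-level agreement in which $\kappa$ is
supercompact and indestructible by all ${<}\kappa$-directed closed
forcing that is stratified above $\kappa$.
\end{theorem}

These hypotheses are consistent relative to a supercompact cardinal.
One can force the GCH while preserving supercompactness \cite{Men76}.
The theorem of Apter and Shelah \cite{AS97} says that any model of the
GCH has a cofinality-preserving extension that satisfies the GCH and
level-by-level agreement and preserves every regular degree of
supercompactness. In that extension let $\kappa$ be the least
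supercompact cardinal, and cut the universe off at the first
$2^\lambda$-supercompact $\lambda>\kappa$, if there is
one.\footnote{The starting assumption in \cite{AH02} is that $\kappa$ is
supercompact and no cardinal is supercompact up to a larger
$2^\lambda$-supercompact $\lambda$. Then $\kappa$ is already the least
supercompact cardinal and has no such $\lambda$ above it. The two
preliminary iterations have low gaps and so create no supercompactness
\cite{Ham01}. Under that assumption, therefore, no cutting is needed,
and we too obtain a forcing extension with the same $\kappa$.}

Call $\gamma$ \emph{partially strongly compact} if it is
$\gamma^+$-strongly compact. By reflection, $\kappa$ is a limit of such
cardinals. There are none above $\kappa$, since by agreement the least
such $\lambda$ would be $\lambda^+$-supercompact. For $\gamma<\kappa$,
let $\gamma^*$ be the least partially strongly compact cardinal of $V$
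above $\gamma$.

Our iteration $\P$ has length $\kappa$ and starts with a Cohen real.
Its other nontrivial stages are those $\gamma<\kappa$ that in $V$ are
partially strongly compact or inaccessible limits of such cardinals. At
such a stage it uses
\begin{quote}
the lottery sum of all $\gamma$-strategically closed posets of rank
less than $\gamma^*$ which force that $\gamma$ has a cutoff below
$\gamma^*$.
\end{quote}
There is always such a poset, for $\NR(\gamma^+,\omega)$ makes
$\gamma^+$ a cutoff. As usual, $\P\of V_\kappa$ is $\kappa$-c.c.\ and
preserves the GCH at and above $\kappa$. Let $G\of\P$ be $V$-generic.

We use gap forcing in the following form, due to Hamkins
\cite[Theorem 10, Lemma 13 and Corollary 26]{Ham03}. Suppose that
$\Vbar$ is obtained from $V$ by adding a Cohen real and then forcing
with an $\omega_1$-strategically closed poset. If $U\in\Vbar$ is a
countably complete ultrafilter on a set in $V$, then $U\cap V\in V$.
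And if $\gamma$ is $\nu$-supercompact in $\Vbar$, for an ordinal
$\nu\geq\gamma$, then it is $\nu$-supercompact in $V$. The first
assertion of the next lemma is also essentially in \cite{Ham03}.

\begin{sublemma}\label{NoNew}
Let $\Vbar$ be such an extension. If $\gamma$ is $\eta$-strongly
compact in $\Vbar$, and each element of $(P_\gamma\eta)^{\Vbar}$ is
covered by an element of $(P_\gamma\eta)^V$, then $\gamma$ is
$\eta$-strongly compact in $V$. Moreover, every partially strongly
compact cardinal of $\Vbar$ is partially strongly compact in $V$.
\end{sublemma}

\begin{proof}
For the first assertion, push a fine measure forward along a map that
chooses covers, and intersect the result with $V$. For the second, let
$\gamma$ be partially strongly compact in $\Vbar$ and let
$\nu=(\gamma^+)^V$. If $\nu$ remains a cardinal, then the covering
condition holds for $\eta=\nu$. Indeed, a set in $P_\gamma\nu$ is
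bounded by some $\alpha<\nu$, and so is contained in $f\image\beta$ for
some $\beta<\gamma$, where $f\in V$ maps $\gamma$ onto $\alpha$. If
$\nu$ is collapsed, then the measurability of $\gamma$ makes it
$\nu$-supercompact in $\Vbar$, and hence in $V$.
\end{proof}

Agreement in $V[G]$ at every $\gamma\neq\kappa$ is now immediate. If
$\gamma$ is a lottery stage, then that stage gives it a cutoff below
$\gamma^*$, and the later stages do not change $V_{\gamma^*}$.
Otherwise $\gamma$ is not partially strongly compact in $V$, hence not
in $V[G]$, and so $\gamma^+$ is a cutoff. It remains to deal with
$\kappa$. As in \cite{AH02}, we use minimal embeddings.

\begin{sublemma}\label{Minimal}
For each regular $\eta>\kappa$ there is an $\eta$-supercompactness
ultrapower $j:V\to M$ such that, in $M$, the cardinal $\kappa$ is not
$\eta$-strongly compact and $\kappa^*>\eta$.
\end{sublemma}

\begin{proof}
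Choose $j$ with $j(\kappa)$ least, so that $\kappa$ is not
$\eta$-supercompact in $M$. If it were $\eta$-strongly compact there,
then by agreement the least $\eta$-strongly compact cardinal of $M$
would be $\eta$-supercompact in $M$ and smaller than $\kappa$. In $V$
that cardinal would be ${<}\kappa$-supercompact, and hence
supercompact, contrary to the choice of $\kappa$.

A cardinal in $(\kappa,\eta)$ that is partially strongly compact in $M$
would be so in $V$, by the closure of $M$, so there is none. Nor is
$\eta$ even measurable in $M$. For by the GCH, $M$ contains fine
measures on $P_\kappa\zeta$ for all regular $\zeta\in(\kappa,\eta)$,
and integrating them against a normal measure on $\eta$ would give a
fine measure on $P_\kappa\eta$.
\end{proof}

The idea of the main lemma is that the first degree at which $\kappa$
fails to be supercompact is a cutoff from the viewpoint of a minimal
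ultrapower. This admits the offending forcing to the lottery there, and
the embedding lifts.

\begin{sublemma}\label{Key}
Suppose that in $V[G]$ the poset $\Q$ is ${<}\kappa$-directed closed
and stratified above $\kappa$. If $g\of\Q$ is $V[G]$-generic, then
$\kappa$ is supercompact in $V[G][g]$.
\end{sublemma}

\begin{proof}
If not, let $\eta>\kappa$ be the least regular cardinal of $V[G][g]$
such that $\kappa$ is not $\eta$-supercompact there. Take $j:V\to M$ as
in Lemma \ref{Minimal}. Let $\Q_0*\Q_1$ be the factorization of $\Q$ at
$\eta$, and let $g_0\of\Q_0$ be the induced generic filter. Coding
$\Q_0$ by a subset of $\eta$, we have $\Q_0\in M[G]$. The three models
$$M[G][g_0]\of V[G][g_0]\of V[G][g]$$
have the same $\eta$-sequences of ordinals.

First, we check that $\Q_0$ is $\kappa$-strategically closed. Regard it
as a dense subset of a complete subalgebra $\B_0$ of the Boolean
completion of $\Q$. For $q\in\Q$, let $\pi(q)$ be the least element of
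$\B_0$ above $q$. If $p\in\Q_0$ and $p\leq\pi(q)$, then there is
$q'\leq q$ with $\pi(q')\leq p$. The even player keeps a descending
sequence of conditions $q\in\Q$ on the side, and always moves below the
current $\pi(q)$. After an opposing move $p$ she strengthens $q$ so
that $\pi(q)\leq p$, and at limits she takes a lower bound in $\Q$.
This strategy has size at most $\eta^{<\kappa}=\eta$, and so it lies in
$M[G]$.

Second, we claim that $\eta$ is a cutoff for $\kappa$ in $M[G][g_0]$.
Let $\zeta\in(\kappa,\eta)$ be regular there, and hence in $V[G][g]$.
By stratification at $\zeta$ and the GCH, in $V[G][g]$ we have
$|P_\kappa\zeta|=\zeta$ and $2^\zeta\leq(\zeta^+)^V\leq\eta$. By the
choice of $\eta$, that model has a normal fine measure on
$P_\kappa\zeta$. The measure is coded by a subset of $\eta$, and so
belongs to $M[G][g_0]$. On the other hand, $\kappa$ is not
$\eta$-strongly compact in $M[G][g_0]$, by Lemma \ref{NoNew} applied
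over $M$. The covering condition holds because $\P$ is $\kappa$-c.c.\
and $\Q_0$ is ${<}\kappa$-distributive. This proves the claim.

Some $p\in g_0$ therefore forces over $M[G]$ that $\eta$ is a cutoff
for $\kappa$. In $M$, the cardinal $\kappa$ is an inaccessible limit of
partially strongly compact cardinals, and $\eta^+<\kappa^*$. So
$\kappa$ is a lottery stage of $j(\P)$, and the part of $\Q_0$ below
$p$ is one of the summands. Choosing that summand, we lift $j$ by Lemma
\ref{Lift}(a) to $j:V[G]\to M[j(G)]$ in $V[G][g_0]$.

Third, we find a master condition. Choose a directed $D\of g$ of size
at most $\eta$ such that every element of $g_0$ lies above $\pi(q)$ for
some $q\in D$. Then $D\in V[G][g_0]$ by distributivity, and so
$j\image D\in M[j(G)]$. This set has a lower bound $q^*$ in $j(\Q)$,
and any condition of $j(\Q_0)$ below $j(\pi)(q^*)$ is below all of
$j\image g_0$. By Lemma \ref{Lift}(b), the embedding lifts to
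$V[G][g_0]$ inside that model. Thus $\kappa$ is $\eta$-supercompact in
$V[G][g_0]$. Since $\Q_1$ adds no $\eta$-sequences, it is
$\eta$-supercompact in $V[G][g]$, a contradiction.
\end{proof}

Taking $\Q$ trivial shows that $\kappa$ is supercompact in $V[G]$, so
agreement holds at $\kappa$ as well. Theorem \ref{Near} is proved. The
two corollaries below supply the rest of part 2.

\begin{corollary}
In $V[G]$, the supercompactness of $\kappa$ is resurrectible.
\end{corollary}

\begin{proof}
Let $\Q$ be ${<}\kappa$-directed closed, and take a regular
$\theta\geq|\Q|+\kappa$. The poset $\Q\times\coll(\kappa,\theta)$ is
${<}\kappa$-directed closed, has size $\theta$, and collapses $\theta$
to $\kappa$. It is thus trivially stratified above $\kappa$, and
preserves supercompactness. Its second factor is still
${<}\kappa$-closed after forcing with $\Q$.
\end{proof}

\begin{corollary}
In $V[G]$, the supercompactness of $\kappa$ is indestructible by
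$\add(\kappa,\kappa^{++})$ and by $\add(\theta,\theta^+)$ for every
regular $\theta\geq\kappa$.
\end{corollary}

\begin{proof}
The poset $\add(\kappa,\kappa^+)$ has size $\kappa^+$, and so is
stratified above $\kappa$. The others have the form
$\Q=\add(\theta,\mu^+)$ with $\mu=\max(\theta,\kappa^+)$. Such a poset
is $\mu^+$-c.c., preserves $2^\zeta=\zeta^+$ for regular
$\zeta>\kappa$, and factors trivially at each regular $\eta>\kappa$
other than $\mu$. So the proof of Lemma \ref{Key} applies unless the
least failure $\eta$ is $\mu$. In that case take $\Q_0=\Q$. This poset
belongs to $M[G]$, and by the chain condition $M[G][g]$ is closed under
$\eta$-sequences in $V[G][g]$. The first two steps of that proof
therefore still give $j:V[G]\to M[j(G)]$ in $V[G][g]$.

In place of the third step we use Woodin's method of surgery (see
\cite{Cum10,Cod11}). By Lemma \ref{Lift}(b), there is a function
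$f:j(\theta)\times j(\eta^+)\to2$ that is $M[j(G)]$-generic for
$j(\Q)$. For $\alpha<\eta^+$, the union $m_\alpha$ of
$j\image(g\cap\add(\theta,\alpha))$ is a condition of $j(\Q)$, by the
closure of $M[j(G)]$. Overwrite $f$ with all the $m_\alpha$ to obtain
$f'$. On $j(\theta)\times j(\alpha)$ we have only overwritten $f$ with
the single condition $m_\alpha$, so this part of $f'$ is still generic.
Now $j\image\eta^+$ is cofinal in $j(\eta^+)$, because $j$ is an
ultrapower on a set of size $\eta$. By the chain condition, each
maximal antichain of $j(\Q)$ in $M[j(G)]$ is thus contained in some
$j(\add(\theta,\alpha))$. Hence $f'$ is generic. It extends every
condition in $j\image g$, so $j$ lifts to $V[G][g]$, and we reach the
same contradiction.
\end{proof}

\section{Full indestructibility with agreement almost everywhere}

For part 3 of the Main Theorem we follow each stage of Laver's
preparation with a non-reflecting stationary set. Apter \cite{Apt98},
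building on joint work with Shelah, used a preparation of this kind to
control the class of strongly compact cardinals. Our observation is
that a set placed at the successor of a suitable singular cardinal
gives an exact cutoff in the ultrapower.

\begin{theorem}\label{AE}
If $\kappa$ is any supercompact cardinal, then after some forcing of
size $\kappa$ it is indestructibly supercompact and level-by-level
agreement holds almost everywhere below it.
\end{theorem}

\begin{proof}
By \cite{Lav78} there is a function $\ell:\kappa\to V_\kappa$ such
that, whenever $\theta\geq\kappa$ and $x\in H(\theta^+)$, some
$\theta$-supercompactness ultrapower $j$ has $j(\ell)(\kappa)=x$.
Define an iteration $\P$ of length $\kappa$ as follows. Suppose that
$\gamma$ is inaccessible, $\ell\image\gamma\of V_\gamma$, and
$\ell(\gamma)=\langle\dot\Q,\theta\rangle$, where $\theta\geq\gamma$ is
a cardinal and $\dot\Q$ is a $\P_\gamma$-name for a
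${<}\gamma$-directed closed poset of size at most $\theta$. Then stage
$\gamma$ is $\dot\Q*\NR(\theta^+,\omega)$. All other stages are
trivial. Let $G\of\P$ be $V$-generic.

Let $\dot\Q$ name a ${<}\kappa$-directed closed poset $\Q$, and let
$g\of\Q$ be $V[G]$-generic. Take any $\theta=\beth_\theta>\kappa$ of
cofinality $\kappa$ with $\dot\Q\in V_\theta$. Then
$\theta^{<\kappa}=\theta$. Also $2^\theta=\theta^+$, by Solovay's
theorem \cite{Sol74} that the GCH holds at singular strong limit
cardinals above a strongly compact cardinal. Choose a
$\theta$-supercompactness ultrapower $j:V\to M$ with
$j(\ell)(\kappa)=\langle\dot\Q,\theta\rangle$. Then $j(\P)$ factors as
$\P*\dot\Q*\Ptail$, where $\Ptail$ consists of $\NR(\theta^+,\omega)$
followed by stages at inaccessibles of $M$ above $\theta$. In
particular, $\Ptail$ is $\theta^+$-strategically closed. By Lemma
\ref{Lift}(a,c), $\kappa$ is $\theta$-supercompact in $V[G][g]$. As
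$\theta$ may be arbitrarily large, $\kappa$ is indestructibly
supercompact in $V[G]$.

Now take $\Q$ trivial, and consider the lifted
$\theta$-supercompactness embedding $j:V[G]\to M[j(G)]$. The target
contains $V[G]_\theta$, so $\kappa$ is $\zeta$-supercompact there for
all $\zeta<\theta$. The cardinal $\theta$ is singular there. And
$\kappa$ is not $\theta^+$-strongly compact there, since stage $\kappa$
added a non-reflecting stationary subset of $\theta^+$ and the later
stages added no subsets of $\theta^+$. Thus $\theta^+$ is a cutoff for
$\kappa$ in $M[j(G)]$. It follows that $\kappa\in j(A)$, where $A$ is
the set of $\gamma<\kappa$ at which agreement holds in $V[G]$. Since
$\theta$ may be arbitrarily large, $A$ is large.
\end{proof}

This completes the proof of the Main Theorem. Our arguments do not
decide whether full indestructibility is consistent with full
agreement; further partial results appear in \cite{Apt08,Apt09}. The
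question that Apter and Hamkins raised about their own preparation can
equally be asked about ours.

\begin{question}
In the model of Theorem \ref{Near}, is there a ${<}\kappa$-directed
closed forcing that destroys the supercompactness of $\kappa$?
\end{question}

\end{document}
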